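\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}{Example}

\newenvironment{proof}{\trivlist \item[\hskip \labelsep\mbox{\it Proof:}]}{\hfill\mbox{$\square$}\endtrivlist}

\title{A short proof of the mixed sparse Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the mixed volume bounds of Herrero, Jeronimo and Sabia for the degrees in Hilbert's Nullstellensatz and for the Noether exponent. Both follow from one argument, which combines Noether normalization, Gauss's lemma and Bernstein's theorem, and uses neither a Perron-type theorem nor an elimination theorem. The argument also removes a factor equal to the largest degree from the bound for the Noether exponent.
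\end{abstract}

\section{Introduction}

Let $\K$ be an algebraically closed field. If the polynomials $f_1,\dots,f_s\in\K[x_1,\dots,x_n]$ have no common zero, Hilbert's Nullstellensatz provides an identity $1=\sum_{i=1}^s g_if_i$, and the effective problem is to bound the degrees occurring in it. A companion problem is to bound the Noether exponent of an arbitrary ideal $I=(f_1,\dots,f_s)$, that is, the least $\mu$ with $(\sqrt I)^\mu\subset I$.

In terms of the degrees of the $f_i$, single exponential bounds go back to \cite{Brownawell87}, and essentially optimal ones were found in \cite{Kollar88} and \cite{Jelonek05}. The method of \cite{Jelonek05} was carried over to heights in \cite{DKS13}. Recently, sharp bounds on Cohen--Macaulay schemes, in terms of intersection numbers of ample line bundles, were obtained in \cite{LMSZ26} by means of duality and Koszul complexes.

For sparse polynomials one looks for bounds that depend on the supports, as in Bernstein's root count \cite{Bernstein75}. Bounds involving the volume of one polytope containing all the supports appear in \cite{Sombra99}. Much smaller bounds hold when there are no zeros at toric infinity (see \cite{Tuitman11}, \cite{DJ24}). For arbitrary systems, the first bounds sensitive to the individual supports are due to Herrero, Jeronimo and Sabia \cite[Theorem 8, Corollary 10 and Theorem 12]{HJS18}.

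Their proof, the only one we know of, adapts that of \cite{Jelonek05}. It extracts the identity from the minimal polynomial of an auxiliary variable $z$ over a ring generated by elements $zf_i+l_i$, with $l_i$ linear. The degrees of the \emph{coefficients} of this polynomial must then be estimated, which requires a sparse version of Perron's theorem on implicit equations \cite[Lemma 3 and Proposition 4]{HJS18}. The Noether exponent needs a second construction, a sparse elimination theorem \cite[Proposition 11]{HJS18}.

Here we dispense with both. We introduce a homogenizing variable $y$ and take the minimal polynomial of $y$ instead or, more generally, of $y^{1+\deg g}g$ for $g\in\sqrt I$. Only the \emph{degree} of this polynomial has to be estimated. It is at most the degree of a field extension, and Bernstein's theorem bounds that directly. The outcome is a single statement (Proposition \ref{prop:main}), from which we read off the degree bounds of \cite{HJS18} (Theorem \ref{thm:null} and Corollary \ref{coro:many}) and their bound for the Noether exponent divided by $\max_i\deg(f_i)$ (Theorem \ref{thm:noether}).

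Several ingredients come from earlier work. Scaling the $f_i$ by a parameter, normalizing, and extracting one coefficient with respect to the parameter is Jelonek's idea; our $t$ is his $1/z$. The enlarged supports, and the type of system to which Bernstein's theorem is applied, are those of \cite{HJS18}. The equation of $g$ over a finite map was used to bound its exponent by P\l oski and Tworzewski \cite{PT98} when the $f_i$ are among the components of that map (see also \cite[Proposition 3.6]{BDT20}). The ring $B$ below is a variant of the extended Rees algebra, and our use of Gauss's lemma is a case of a classical fact on integral dependence over an ideal \cite[Proposition 5.15]{AM69}.

\section{Preliminaries}

From now on $\K$ is algebraically closed of characteristic zero, as in \cite{HJS18}, and $x=(x_1,\dots,x_n)$ with $n\ge1$. The support of a polynomial is the set of exponents of its nonzero terms, so the zero polynomial has empty support. The set of common zeros of $f_1,\dots,f_s$ in $\K^n$ is $V(f_1,\dots,f_s)$.

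For a positive integer $w$, let $w\Delta_m$ be the set of $\alpha\in(\Z_{\ge0})^m$ whose coordinate sum $|\alpha|$ is at most $w$, and let $\Delta_m=1\Delta_m=\{0,e_1,\dots,e_m\}$. For $\cA\subset\Z^n$ we put $\widetilde\cA=\{0\}\times\cA\subset\Z^{n+1}$, and $\cA^{(r)}$ stands for $\cA$ repeated $r$ times. The mixed volume of the convex hulls of $m$ finite sets in $\R^m$ is written $MV_m$ and is normalized by $MV_m(\Delta_m^{(m)})=1$. It is symmetric, and it is monotone and homogeneous of degree one in each argument \cite[Section 5.1]{Schneider14}.

Apart from textbook algebra, including the ordinary Nullstellensatz, we need only the following result.

\medskip
\noindent\textbf{Bernstein's theorem} \cite{Bernstein75}. \emph{Let $\Omega$ be an algebraically closed field of characteristic zero and $\cB_1,\dots,\cB_m\subset(\Z_{\ge0})^m$ nonempty finite sets. A system of $m$ polynomials over $\Omega$ with supports contained in $\cB_1,\dots,\cB_m$ has at most $MV_m(\cB_1,\dots,\cB_m)$ isolated zeros in $(\Omega^*)^m$. For generic coefficients, it has exactly that many zeros in $(\Omega^*)^m$.}
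\medskip

The original statement is over $\C$, and it passes to $\Omega$ by the Lefschetz principle.

We record one consequence (compare \cite[Remark 6]{HJS18}). If $\cB_0,\dots,\cB_n\subset(\Z_{\ge0})^n$ are finite, possibly empty, and $\cB_0\subset\cB_i$ for all $i$, then
\begin{equation}\label{eq:MV}
MV_{n+1}(\widetilde\cB_0\cup\Delta_{n+1},\dots,\widetilde\cB_n\cup\Delta_{n+1})=MV_n(\cB_1\cup\Delta_n,\dots,\cB_n\cup\Delta_n).
\end{equation}
Indeed, the left side counts the solutions in $(\C^*)^{n+1}$ of $x_0=b_0(x)=\dots=b_n(x)$, where $b_i$ is generic with support $\cB_i\cup\Delta_n$. The polynomials $b_0,b_1-b_0,\dots,b_n-b_0$ are again generic with these supports. So the right side counts the common zeros in $(\C^*)^n$ of the last $n$ of them, and $b_0$ vanishes at none of these zeros.

\section{The mixed case}

We begin with exactly $n+1$ polynomials $f_1,\dots,f_{n+1}\in\K[x]$, some of which may be zero, and positive integers $w_1,\dots,w_{n+1}$. Let $t$ and $y$ be new variables, and let
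$$\cO=\{a/b\mid a,b\in\K[t],\ b(0)\ne0\},$$
a discrete valuation ring with residue field $\K$. The whole argument takes place in the ring
$$B=\cO\Big[\frac{y^{w_1}f_1}{t},\dots,\frac{y^{w_{n+1}}f_{n+1}}{t},\ y,\ yx_1,\dots,yx_n\Big]\subset\K(t)[y,x],$$
which is graded by the degree in $y$. Observe that $y^kp\in B$ whenever $p\in\K[x]$ has degree at most $k$.

The first lemma is Noether normalization, with its usual proof carried out over $\cO$.

\begin{lemma}\label{lem:normalization}
There are $p_1,\dots,p_{n+1}\in\K[x]$ with $\deg(p_i)\le w_i$ such that $B$ is integral over
$$A=\cO[u_1,\dots,u_{n+1}],\qquad\hbox{where}\quad u_i=y^{w_i}\Big(\frac{f_i}{t}+p_i\Big).$$
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_m,\ell\in B$ be homogeneous of positive degrees $a_1,\dots,a_m,1$, with $m\ge n+1$. They are algebraically dependent over $\K(t)$, so $Q(v,\ell)=0$ for some nonzero $Q\in\K[t][V_1,\dots,V_m,L]$. We may take $Q$ homogeneous of some degree $N$ for the weights $a_1,\dots,a_m,1$, and not divisible by $t$. Setting $t=0$ and $L=1$ in $Q$ then leaves a nonzero polynomial, so there is $c\in\K^m$ such that $Q(c,1)$ is a unit of $\cO$. In terms of $v_i'=v_i-c_i\ell^{a_i}$, the relation reads
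$$Q(c,1)\,\ell^N+\big(\hbox{lower powers of $\ell$ with coefficients in }\cO[v']\big)=0.$$
Hence $\cO[v,\ell]=\cO[v',\ell]$ is integral over $\cO[v']$.

Starting from the $2n+2$ generators of $B$ in the order displayed, apply this step $n+1$ times, each time with the last element of the current list as $\ell$. Every such $\ell$ is $y$ times a polynomial in $\K[x]$ of degree at most $1$, so the $n+1$ remaining elements have the stated form.
\end{proof}

All our bounds are special cases of the next statement.

\begin{proposition}\label{prop:main}
Let $f_1,\dots,f_{n+1}\in\K[x]$ have supports $\cA_1,\dots,\cA_{n+1}$, let $w_1,\dots,w_{n+1}$ be positive integers, and let $\lambda\ge1$ satisfy $\deg(f_i)\le\lambda w_i$ for all $i$. Put
$$D=MV_{n+1}(\widetilde\cA_1\cup w_1\Delta_{n+1},\dots,\widetilde\cA_{n+1}\cup w_{n+1}\Delta_{n+1}).$$
If a nonzero $g\in\K[x]$ vanishes on $V(f_1,\dots,f_{n+1})$, there are $g_1,\dots,g_{n+1}\in\K[x]$ with
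$$g^D=\sum_{i=1}^{n+1}g_if_i\quad\hbox{and}\quad\deg(g_if_i)\le\lambda\,(1+\deg g)\,D.$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:normalization}, the fraction field $E=\K(t,y,x)$ of $B$ is a finite extension of the fraction field $F=\K(t,u)$ of $A$. Thus $u_1,\dots,u_{n+1}$ are algebraically independent over $\K(t)$, and $A$ is a polynomial ring over $\cO$. In particular, $A$ is factorial and $A/tA$ is a domain. Put $k=1+\deg g$ and $G=y^kg$, so that $G\in yB$. Let $P\in F[T]$ be the minimal polynomial of $G$, and let $r$ be its degree.

\smallskip
\emph{Step 1: $G^r\in tB$.} By the ordinary Nullstellensatz, $g^m=\sum_i a_if_i$ for some $m$ and some $a_i\in\K[x]$. For large $N$,
$$y^NG^m=t\sum_i\big(y^{N+km-w_i}a_i\big)\frac{y^{w_i}f_i}{t}\in tB.$$
Since $G\in yB$, we get $G^\nu=tb$ with $\nu=N+m$ and $b\in B$. Take an integral equation $b^q+c_1b^{q-1}+\dots+c_q=0$ over $A$ and multiply it by $t^q$. This shows that $G$ is a root of
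$$T^{\nu q}+tc_1T^{\nu(q-1)}+\dots+t^qc_q\in A[T].$$
By Gauss's lemma, $P$ lies in $A[T]$ and divides this polynomial there. Modulo $t$, it becomes a monic divisor of $T^{\nu q}$ over a domain, so $P\equiv T^r\pmod t$. Now $P(G)=0$ gives $G^r\in tB$.

\smallskip
\emph{Step 2: $r\le D$.} Over an algebraic closure $\Omega$ of $E$, consider the system
$$\frac{f_i(X)}{t}+p_i(X)=u_i\,X_0^{w_i},\qquad 1\le i\le n+1,$$
in the unknowns $X_0$ and $X=(X_1,\dots,X_n)$. The support of its $i$th equation lies in $\widetilde\cA_i\cup w_i\Delta_{n+1}$. A point $(\xi_0,\xi)\in(\Omega^*)^{n+1}$ is a solution exactly when the $\K(t)$-algebra homomorphism
$$\K(t)[y,x]\to\Omega,\qquad y\mapsto1/\xi_0,\quad x\mapsto\xi,$$
fixes every $u_i$. Such a homomorphism sends each of $y,x_1,\dots,x_n$ to one of its conjugates over $F$. So there are finitely many solutions in $(\Omega^*)^{n+1}$, and hence at most $D$ by Bernstein's theorem. The $[E:F]$ embeddings of $E$ into $\Omega$ over $F$ give distinct solutions. Therefore $r\le[E:F]\le D$.

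\smallskip
\emph{Step 3: the identity.} By Steps 1 and 2, $G^D=y^{kD}g^D$ lies in $tB$. After multiplication by some $\rho\in\K[t]$ with $\rho(0)=1$, it is therefore a $\K$-linear combination of products
$$t^a\,y^j\,(yx)^\alpha\prod_i\Big(\frac{y^{w_i}f_i}{t}\Big)^{\beta_i}=t^{a-|\beta|}\;y^{j+|\alpha|+w\cdot\beta}\;x^\alpha f^\beta,\qquad a\ge1,\ j\ge0.$$
Compare the coefficients of $t^0y^{kD}$ in $\K[x][t,t^{-1},y]$. We find that $g^D$ is a $\K$-linear combination of products $x^\alpha f^\beta$ with $|\beta|\ge1$ and $|\alpha|+w\cdot\beta\le kD$. Each of them is a multiple of some $f_i$ and has degree at most $|\alpha|+\lambda\,w\cdot\beta\le\lambda kD$. Grouping them gives the required identity.
\end{proof}

\subsection{Degree bounds for the Nullstellensatz}

Taking $g=1$ and making two choices of weights gives \cite[Theorem 8]{HJS18}.

\begin{theorem}\label{thm:null}
Let $s\le n+1$, and let $f_1,\dots,f_s\in\K[x]$ be nonzero polynomials without common zeros, with supports $\cA_1,\dots,\cA_s$ and degrees $d_1,\dots,d_s$. Put $d=\max_id_i$, $\delta_j=\max_{i\ne j}d_i$ and
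\begin{align*}
M&=MV_{n+1}\big(\widetilde\cA_1\cup\Delta_{n+1},\dots,\widetilde\cA_s\cup\Delta_{n+1},\Delta_{n+1}^{(n+1-s)}\big),\\
M_j&=MV_n\big((\cA_i\cup\Delta_n)_{i\ne j},\Delta_n^{(n+1-s)}\big).
\end{align*}
Then $1=\sum_{i=1}^sg_if_i$ for some $g_1,\dots,g_s\in\K[x]$ with
$$\deg(g_if_i)\le N(\cA_1,\dots,\cA_s;n):=\min\{dM,\ d_1\delta_1M_1,\dots,d_s\delta_sM_s\}.$$
\end{theorem}

\begin{proof}
If some $f_i$ is constant, as must happen when $s=1$, there is an identity of degree $0$. So assume $s\ge2$ and all $d_i\ge1$. It suffices to find an identity for each entry of the minimum. Set $f_i=0$ for $s<i\le n+1$, and apply Proposition \ref{prop:main} to $g=1$.

With all $w_i=1$ and $\lambda=d$, we have $D=M$, and the bound is $dM$.

With $w_j=d_j$, $w_i=1$ for $i\ne j$, and $\lambda=\delta_j$, the $j$th set in the definition of $D$ is $d_j\Delta_{n+1}$. By homogeneity and \eqref{eq:MV} with $\cB_0=\emptyset$, we have $D=d_jM_j$, and the bound is $d_j\delta_jM_j$.
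\end{proof}

The weights $w_i=d_i$ $(1\le i\le s)$ give in the same way the classical bound $\deg(g_if_i)\le d_1\cdots d_s$. Other weights may improve on both this bound and Theorem \ref{thm:null}.

\begin{example}
Let $n\ge4$ and $2\le a<d$. Suppose that $f_1,\dots,f_{n-1}$ have support $\cA=\Delta_n\cup\{2e_1,\dots,ae_1\}$, that $f_n$ and $f_{n+1}$ have support $d\Delta_n$, and that there is no common zero. We have $MV_n(\cA^{(r)},\Delta_n^{(n-r)})=a$ for $1\le r\le n$. Using \eqref{eq:MV}, we obtain the following bounds for $\deg(g_if_i)$:
\begin{itemize}
\item $a^{n-1}d^2$, the product of the degrees;
\item $ad^3$, from Theorem \ref{thm:null};
\item $a^2d^2$, from Proposition \ref{prop:main} with $w=(1,\dots,1,d,d)$ and $\lambda=a$.
\end{itemize}
\end{example}

Longer families are reduced to $n+1$ polynomials by the classical device of generic linear combinations, as in \cite{HJS18}. Let $f_1,\dots,f_s\in\K[x]$ have supports $\cA_1,\dots,\cA_s$. For $J=\{j_1<\dots<j_m\}\subset\{1,\dots,s\}$, put
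$$\cA_{J,i}=\cA_{j_i}\cup\bigcup_{k\notin J}\cA_k,\qquad 1\le i\le m.$$

\begin{lemma}\label{lem:generic}
If $|J|=n+1$ and the $c_{ik}\in\K$ are generic, the polynomials $h_i=f_{j_i}+\sum_{k\notin J}c_{ik}f_k$ have supports $\cA_{J,i}$ and satisfy $V(h_1,\dots,h_{n+1})=V(f_1,\dots,f_s)$.
\end{lemma}

\begin{proof}
For generic $c$, no monomial cancels. At a point where all the $f_k$ with $k\notin J$ vanish, the two systems are equivalent. At any other point $\xi\in\K^n$, the equations $h_i(\xi)=0$ impose $n+1$ independent affine conditions on $c$. The pairs $(\xi,c)$ arising in this way form a set of smaller dimension than the space of all $c$, so a generic $c$ occurs in no such pair.
\end{proof}

We can now deduce \cite[Corollary 10]{HJS18}.

\begin{corollary}\label{coro:many}
If $s>n+1$ and the nonzero polynomials $f_1,\dots,f_s$ have no common zero, then $1=\sum_{i=1}^sg_if_i$ for some $g_1,\dots,g_s\in\K[x]$ with
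$$\deg(g_i)\le\min_{|J|=n+1}N(\cA_{J,1},\dots,\cA_{J,n+1};n).$$
\end{corollary}

\begin{proof}
Choose $J$ attaining the minimum and apply Theorem \ref{thm:null} to the polynomials of Lemma \ref{lem:generic}, obtaining $1=\sum_iq_ih_i$. After expanding the $h_i$, the coefficient of each $f_k$ is a $\K$-linear combination of the $q_i$.
\end{proof}

\subsection{Noether exponent}

Here we keep the exponent in Proposition \ref{prop:main} and ignore the degrees. The bounds in \cite[Theorem 12]{HJS18} are those below multiplied by $\max_i\deg(f_i)$.

\begin{theorem}\label{thm:noether}
Let $I\subset\K[x]$ be generated by polynomials $f_1,\dots,f_s$ with supports $\cA_1,\dots,\cA_s$. Then $(\sqrt I)^\mu\subset I$, where
$$\mu=\begin{cases}
MV_n(\cA_1\cup\Delta_n,\dots,\cA_s\cup\Delta_n,\Delta_n^{(n-s)})&\hbox{if } s\le n,\\[1mm]
\min\limits_{|J|=n}MV_n(\cA_{J,1}\cup\Delta_n,\dots,\cA_{J,n}\cup\Delta_n)&\hbox{if } s>n.
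\end{cases}$$
\end{theorem}

\begin{proof}
If $s<n$, append zero polynomials until $s=n$; the second formula for $\mu$ then covers both cases. Choose $J$ attaining the minimum. Append $f_{s+1}=0$ and apply Lemma \ref{lem:generic} to $J\cup\{s+1\}$. This gives $h_1,\dots,h_{n+1}\in I$ with the same zeros as $I$. Their supports are $\cA_{J,1},\dots,\cA_{J,n}$ and $\cB_0=\bigcup_{k\notin J}\cA_k$, and the last one is contained in all the others.

Apply Proposition \ref{prop:main} to $h_1,\dots,h_{n+1}$ with all $w_i=1$. By \eqref{eq:MV}, $D=\mu$, so $g^\mu\in I$ for every $g\in\sqrt I$. Finally, for $q_1,\dots,q_\mu\in\sqrt I$, the polarization identity gives
$$\mu!\,q_1\cdots q_\mu=\sum_{S\subset\{1,\dots,\mu\}}(-1)^{\mu-|S|}\Big(\sum_{i\in S}q_i\Big)^\mu\in I.$$
As $\mu!$ is invertible in $\K$, the result follows.
\end{proof}

A well-known family (see \cite{Kollar88}) shows that this bound can be attained.

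\begin{example}
Let $I=(x_1^{d_1},\,x_1-x_2^{d_2},\dots,x_{n-1}-x_n^{d_n})$ with all $d_i\ge1$. Then $\K[x]/I\cong\K[x_n]/(x_n^{d_1\cdots d_n})$, so the Noether exponent of $I$ is $d_1\cdots d_n$. Since $\cA_i\cup\Delta_n\subset d_i\Delta_n$, the mixed volume in Theorem \ref{thm:noether} is at most this product, and therefore equal to it. Thus
\begin{itemize}
\item Theorem \ref{thm:noether} gives the exact value $d_1\cdots d_n$;
\item the bound of \cite[Theorem 12]{HJS18} is $d_1\cdots d_n\cdot\max_id_i$.
\end{itemize}
\end{example}

\end{document}
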